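# The variation formula for non-self-adjoint η-invariants from one Cauchy integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the formula of Gilkey and Ma–Zhang for the variation of the η-invariant of a Dirac operator twisted by arbitrary connections, which need be neither flat nor unitary. We prove its strongest form, an equality in ℂ that includes the spectral flow. The proof assumes neither the self-adjoint case nor holomorphic dependence on the connection, and it quotes no index theorem and no theorem about η-invariants.

## 1. The theorem

Let $M$ be a closed oriented Riemannian manifold of dimension $n=2m+1$, with curvature $R$. Let $S$ be its locally defined spinor bundle, with the conventions $c(v)^2=-|v|^2$ and $i^{m+1}c(e_1)\cdots c(e_n)=1$ for an oriented orthonormal frame.

Let $V$ be a Hermitian bundle of Clifford modules with a unitary connection. We assume that $V$ is locally a twisted spinor bundle $S\otimes E$ with its tensor product connection. If $\Omega^E$ is the curvature of $E$, the forms

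$$\widehat A={\det}^{1/2}\frac{R/4\pi i}{\sinh(R/4\pi i)},\qquad \operatorname{ch}(E)=\operatorname{tr}e^{-\Omega^E/2\pi i}$$

are globally defined. This setting contains both cases treated in [MZ2].

* **Spin case.** $M$ is spin and $V=S\otimes E$ globally.
* **Signature case.** $V=\Lambda^{\rm even}T^*M\otimes\mathbb C$, which is locally $S\otimes S^*$. Its Dirac operator is the odd signature operator [MZ2, (3.3)]. Here $\widehat A\operatorname{ch}(E)$ is the Hirzebruch form $\prod_{j=1}^m x_j/\tanh(x_j/2)$, where $0,\pm x_j$ are the formal eigenvalues of $R/2\pi i$.

Let $F$ be a complex vector bundle and let $\nabla_u$, $0\le u\le1$, be any smooth path of connections on $F$, with curvatures $\Omega_u$. Let $D_u$ be the corresponding Dirac operator on $V\otimes F$. A dot denotes $\partial_u$. The Chern–Simons form of the path is

$$CS=-\frac1{2\pi i}\int_0^1\operatorname{tr}\big(\dot\nabla_u\,e^{-\Omega_u/2\pi i}\big)\,du .$$

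The eigenvalues $\lambda$ of such an operator $D$ form a discrete subset of a horizontal strip (§4). We always count them with algebraic multiplicity. For large $\operatorname{Re}s$, put

$$\bar\eta(D,s)=\frac12\Big(\sum_{\operatorname{Re}\lambda>0}\lambda^{-s}-\sum_{\operatorname{Re}\lambda<0}(-\lambda)^{-s}+\#\{\operatorname{Re}\lambda=0\}\Big),$$

using principal branches. The reduced η-invariant $\bar\eta(D)$ is the value at $s=0$ of the analytic continuation [APS3, Gi].

The spectral flow $\operatorname{sf}$ is the net number of eigenvalues passing from $\operatorname{Re}\lambda<0$ to $\operatorname{Re}\lambda\ge0$ (compare [Ph, ZL]). Precisely, choose $0=u_0<\dots<u_J=1$ and $\kappa_j>0$ such that $D_u$ has no eigenvalue with real part $\kappa_j$ for $u\in[u_{j-1},u_j]$. Let $N_\kappa(u)$ count the eigenvalues of $D_u$ with $0\le\operatorname{Re}\lambda<\kappa$. Then

$$\operatorname{sf}=\sum_j\big(N_{\kappa_j}(u_j)-N_{\kappa_j}(u_{j-1})\big).$$

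**Theorem.** *For every smooth path of connections on $F$,*

$$\bar\eta(D_1)-\bar\eta(D_0)=\operatorname{sf}+\int_M\widehat A\,\operatorname{ch}(E)\,CS\qquad\text{in }\mathbb C. \tag{1}$$

We prove that $\bar\eta(D_1,s)-\bar\eta(D_0,s)$ extends holomorphically to $\operatorname{Re}s>-1$, with the right side of (1) as its value at $0$. The proof does not use the known regularity of each term separately. The appendix supplies that too.

Modulo $\mathbb Z$, (1) is [MZ2, (2.17)], including its extension there to non-flat connections. The signature case of (1) is the refinement in $\mathbb C$ stated in [MZ2, §3.3].

The displayed definition of spectral flow in [MZ2] has the opposite sign, but the formula requires the sign used here. For example, take $\nabla_u=d+iu\,dx$ on $\mathbb R/2\pi\mathbb Z$. The spectrum is $\mathbb Z+u$, and (1) reads $0=1-1$.

## 2. Earlier proofs and what is new

The formula modulo $\mathbb Z$ is due to Gilkey [Gi]. The shortest derivation I know is that of Ma and Zhang [MZ1, MZ2]. It rests on two quoted results.

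1. **The theorem for unitary connections** [APS1, BF]. Bär and Ziemke [BZ] recently gave a short deduction of this, with spectral flow, from the Atiyah–Patodi–Singer index theorem. There is also a heat equation proof [Ge2, DL]. It has three steps: a variation identity, a local computation and a Mellin transform.
2. **Holomorphic dependence** of $\bar\eta$ modulo $\mathbb Z$ on a non-unitary connection. This is outlined in [APS3, p. 93], within the theory of complex powers of elliptic operators.

Ma and Zhang join each connection to a unitary one along a complex line, continue the first result analytically along that line, and add three Chern–Simons terms. This determines the answer modulo $\mathbb Z$. They state the refinement in $\mathbb C$ without a written proof.

The proof below obtains the whole theorem in the three steps previously needed for the first input alone. Complex powers of operators, holomorphic dependence, continuation in the connection and a separate determination of the integer are all unnecessary.

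The obstacle to a direct heat equation proof is that the usual truncated invariant

$$\frac1{2\sqrt\pi}\int_t^\infty\operatorname{Tr}\big(De^{-\tau D^2}\big)\frac{d\tau}{\sqrt\tau}$$

can diverge when an eigenvalue has $\operatorname{Re}\lambda^2<0$. The contribution of $\lambda$ to this expression is the integral of a Gaussian from $\lambda$ to infinity in the *radial* direction. We integrate *horizontally* instead. The resulting series always converges, and a single Cauchy integral computes its variation. The spectral flow appears because the Gaussian has total mass one.

This gives Lemma 1. For self-adjoint operators it is Getzler's spectral flow formula [Ge2], extended to non-invertible endpoints in [CP]. To my knowledge, its non-self-adjoint form and the resulting proof of (1) are new. Lemma 2 is Getzler's local computation [Ge1], arranged as in [Ro], and Lemma 3 is the usual Mellin transform argument. Both are proved in full.

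## 3. The textbook facts used

**(A) Traces** [Si, Chapters 1–3]. The eigenvalues $\mu$ of a trace class operator $T$ satisfy $\sum|\mu|\le\|T\|_1$ and $\sum\mu=\operatorname{Tr}T$ (Lidskii's theorem). Schatten norms satisfy Hölder's inequality. By Weyl's law, the resolvent of a self-adjoint Dirac operator on $M$ lies in the Schatten class of exponent $p=n+1$.

**(B) Lichnerowicz formula** [BGV, Theorem 3.52]. For any connection on a bundle $W$, with curvature $\Omega^W$, the Dirac operator on $S\otimes W$ satisfies

$$D^2=\Delta+\tfrac14\operatorname{scal}+c(\Omega^W).$$

Here $\Delta=-\sum_k(\nabla_{e_k}\nabla_{e_k}-\nabla_{\nabla_{e_k}e_k})$ and $c(\Omega^W)=\sum_{k<l}c(e_k)c(e_l)\Omega^W(e_k,e_l)$.

**(C) Heat expansion** [BGV, Theorems 2.26 and 2.30, and §2.7]. Take normal coordinates $x$ at $y\in M$, and trivialize the bundles by parallel transport along rays. As $t\to0$,

$$e^{-tD^2}(x,y)\sim q_t(x)\sum_{j\ge0}t^j\Theta_j(x),\qquad q_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}.$$

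Here $\Theta_{-1}=0$, $\Theta_0=(\det g)^{-1/4}$, and

$$(j+\mathcal N)\Theta_j=-D^2\Theta_{j-1},\qquad \mathcal N=x\cdot\partial+\tfrac14(x\cdot\partial\log\det g). \tag{2}$$

The expansion may be differentiated, and it is uniform in $y$ and in compact smooth families.

Neither (B) nor (C) assumes unitarity.

## 4. Proof of the theorem

Choose a Hermitian metric on $F$. Write $D_u=A+B_u$, where $A$ is a fixed self-adjoint Dirac operator and $B_u$ is a bundle endomorphism. Put

$$b=1+\max_u\|B_u\|,\qquad p=n+1,\qquad G=G_u(z)=(z-D_u)^{-1}.$$

A Neumann series gives $\|G\|\le1$ for $|\operatorname{Im}z|\ge b$. The identity

$$G=(i-A)^{-1}\big(1+(i-z+B_u)G\big)$$

shows that $\|G\|_p=O(1+|z|)$ on any set where $\|G\|$ is bounded. Thus $D_u$ has compact resolvent, and its spectrum is a discrete subset of $|\operatorname{Im}z|<b$. By (A),

$$\operatorname{Tr}G^p=\sum_\lambda(z-\lambda)^{-p},\qquad \sum_\lambda|z-\lambda|^{-p}\le\|G\|_p^p. \tag{3}$$

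In particular $\sum(1+|\lambda|)^{-p}<\infty$. A vertical line that misses the spectrum of $D_u$ also misses it for nearby $u$, since only a compact segment of the line matters. So the partitions used to define $\operatorname{sf}$ exist.

For $t>0$ define, integrating along horizontal half-lines,

$$h_t(w)=\sqrt{t/\pi}\;e^{-tw^2},\qquad f_t^\pm(z)=\int_z^{\pm\infty}h_t(w)\,dw .$$

The functions $f_t^\pm$ are entire, and $f_t^+-f_t^-=1$. Define the absolutely convergent series

$$\xi_t(D)=\sum_{\operatorname{Re}\lambda\ge0}f_t^+(\lambda)+\sum_{\operatorname{Re}\lambda<0}f_t^-(\lambda).$$

### Step 1. An exact identity

**Lemma 1.** *For every $t>0$,*

$$\xi_t(D_1)-\xi_t(D_0)=\operatorname{sf}-\sqrt{t/\pi}\int_0^1\operatorname{Tr}\big(\dot D_ue^{-tD_u^2}\big)\,du .$$

*Proof.* Work on one interval $[u_{j-1},u_j]$ and write $\kappa=\kappa_j$. Cut the strip into the two half-strips

$$\Sigma_\pm=\{\,|\operatorname{Im}z|\le b,\ \pm(\operatorname{Re}z-\kappa)\ge0\,\}.$$

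Orient their boundaries positively. On these boundaries $\|G\|$ is bounded, uniformly in $u$. The entire functions

$$P_\pm(z)=\int_z^{\pm\infty}(z-w)^{p-1}h_t(w)\,dw$$

and their derivatives decay faster than any power of $|z|$ on $\Sigma_\pm$. They satisfy

$$P_\pm^{(p-1)}=(p-1)!\,f_t^\pm,\qquad P_\pm^{(p)}=-(p-1)!\,h_t .$$

By (3) and Cauchy's formula,

$$\frac1{2\pi i}\sum_\pm\int_{\partial\Sigma_\pm}P_\pm\operatorname{Tr}G^p\,dz=\sum_\pm\sum_{\lambda\in\Sigma_\pm}f_t^\pm(\lambda)=\xi_t(D_u)-N_\kappa(u). \tag{4}$$

The last equality holds because $f_t^-=f_t^+-1$.

Now differentiate (4) in $u$. Since $\dot G=G\dot D_uG$, we have $\partial_u\operatorname{Tr}G^p=\operatorname{Tr}(\dot D_u\,pG^{p+1})$. The polynomial bound on $\|G\|_p$ justifies both the termwise integration in (4) and differentiation under the integral.

Since $pG^{p+1}=(-\partial_z)^pG/(p-1)!$, integrating by parts $p$ times gives

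$$\frac1{2\pi i}\sum_\pm\int_{\partial\Sigma_\pm}P_\pm\,pG^{p+1}\,dz=-\frac1{2\pi i}\sum_\pm\int_{\partial\Sigma_\pm}h_t\,G\,dz=-\sqrt{t/\pi}\;e^{-tD_u^2}.$$

In the last step the two vertical segments cancel. What remains is the usual Cauchy integral for the heat operator, after the substitution $\zeta=z^2$, because $G(z)-G(-z)=2z(z^2-D_u^2)^{-1}$.

Therefore

$$\partial_u\big(\xi_t(D_u)-N_\kappa(u)\big)=-\sqrt{t/\pi}\,\operatorname{Tr}\big(\dot D_ue^{-tD_u^2}\big).$$

Integrate over $[u_{j-1},u_j]$ and sum over $j$. ∎

The lemma also shows that $\operatorname{sf}$ does not depend on the choices made.

### Step 2. The local term

**Lemma 2.** *As $t\to0$, uniformly in $u$,*

$$\sqrt{t/\pi}\,\operatorname{Tr}\big(\dot D_ue^{-tD_u^2}\big)=\frac1{2\pi i}\int_M\widehat A\,\operatorname{ch}(E)\operatorname{tr}\big(\dot\nabla_ue^{-\Omega_u/2\pi i}\big)+O(t).$$

*Proof.* Fix $u$ and $y$. Put $a=\dot\nabla_u$, so that $\dot D_u=c(a)$, and put $W=E\otimes F$ near $y$. In the trivialization of (C), the matrices $c_k=c(e_k)$ are constant. The ordered products $c_I$ with $|I|$ even form a basis of $\operatorname{End}S$. We may therefore regard $\Theta_j$ and the coefficients of $D^2$ as taking values in the even Clifford algebra tensored with $\operatorname{End}W_y$.

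Work with Taylor series at $x=0$. Give $x^\alpha c_I\partial^\beta$ the *degree* $|I|+|\beta|-|\alpha|$, and give $\operatorname{End}W_y$ degree $0$. Degree is subadditive under composition. On top-degree parts, the Clifford product becomes the exterior product.

In a radial trivialization, a connection with curvature $\mathcal F$ has the form

$$\nabla_{\partial_k}=\partial_k+\tfrac12\sum_lx^l\mathcal F_y(\partial_l,\partial_k)+O(|x|^2).$$

The connection form of $W$ contains no $c_k$. That of $S$ is quadratic in the $c_k$, with curvature $\frac14\sum\langle R\,e_k,e_l\rangle c_kc_l$. Hence $\nabla_{\partial_k}$ has degree $1$ and top part $\partial_k+\frac14(Rx)_k$, where $R$ now denotes the antisymmetric matrix of curvature 2-forms at $y$. By (B), $D^2$ has degree $2$ and top part

$$H=-\sum_k\big(\partial_k+\tfrac14(Rx)_k\big)^2+\Omega^W_y .$$

The second term of $\mathcal N$ lowers degree, and $j+x\cdot\partial$ multiplies $x^\alpha$ by $j+|\alpha|$. So (2) shows by induction that $\deg\Theta_j\le2j$. It also shows that the parts $\Phi_j$ of degree $2j$ are uniquely determined by

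$$\Phi_0=1,\qquad (j+x\cdot\partial)\Phi_j=-H\Phi_{j-1}.$$

This recursion says exactly that $K=q_t\sum t^j\Phi_j$ solves $(\partial_t+H)K=0$.

To solve it, try $K=\rho(t)\exp\big(-\frac14\langle x,Q(t)x\rangle-t\Omega^W_y\big)$, with $Q$ an even function of $R$. Then $\langle Rx,Qx\rangle=0$, and the equation reduces to

$$Q'=\tfrac14R^2-Q^2,\qquad \rho'=-\tfrac12\rho\operatorname{tr}Q .$$

These are solved by Mehler's expressions

$$Q=\frac R2\coth\frac{tR}2,\qquad \rho=(4\pi t)^{-n/2}\,{\det}^{1/2}\frac{tR/2}{\sinh(tR/2)} .$$

For this solution $K/q_t$ is a polynomial in $t$ and $x$ that equals $1$ at $t=0$, so it is the required one. Thus

$$\sum_j\Phi_j(0)={\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big)\,e^{-\Omega^W_y}.$$

If $|I|$ is odd and less than $n$, then $c_I$ anticommutes with any $c_k$ with $k\notin I$, so $\operatorname{tr}_Sc_I=0$. Also $\operatorname{tr}_S(c_1\cdots c_n)=2^mi^{-m-1}$. Now $c(a)\Theta_j(0)$ is odd and has degree at most $2j+1$. Its trace therefore vanishes for $j<m$, while

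$$\operatorname{tr}\big(c(a)\Theta_m(0)\big)\,d\mathrm{vol}=2^mi^{-m-1}\Big[{\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big)\operatorname{tr}_W\big(a\,e^{-\Omega^W}\big)\Big]_{(n)} ,$$

where $[\ ]_{(n)}$ denotes the $n$-form component. Insert this in (C) and integrate over $y$. The constant is

$$\sqrt{t/\pi}\,(4\pi t)^{-n/2}\,t^m\,2^mi^{-m-1}=(2\pi i)^{-m-1},$$

and the error is $O(t)$. Each of the $m$ curvature factors absorbs one factor $(2\pi i)^{-1}$, which gives the lemma. ∎

### Step 3. From $\xi_t$ to $\bar\eta$

**Lemma 3.** *Let $\phi(t)=\xi_t(D_1)-\xi_t(D_0)$ and $Z(s)=\bar\eta(D_1,s)-\bar\eta(D_0,s)$. If $\phi(t)=L+O(\sqrt t)$ as $t\to0$, then $Z$ extends holomorphically to $\operatorname{Re}s>-1$, and $Z(0)=L$. The same holds for a single operator in place of a difference.*

*Proof.* One eigenvalue contributes $\pm\frac12+O(\sqrt t)$ to $\xi_t$. It contributes to $\bar\eta(D,s)$ an entire function with the same value $\pm\frac12$ at $s=0$. So we may discard the finitely many eigenvalues with $|\operatorname{Re}\lambda|<2b$, adjusting $L$ accordingly.

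If $\pm\operatorname{Re}\lambda\ge2b$, then $\operatorname{Re}(w^2)\ge\frac34(\operatorname{Re}w)^2$ on the half-line defining $f_t^\pm(\lambda)$. Hence

$$|f_t^\pm(\lambda)|\le e^{-3t(\operatorname{Re}\lambda)^2/4},$$

and $\phi$ decays exponentially as $t\to\infty$. Put $\gamma(s)=\Gamma(\frac{s+1}2)/\sqrt\pi$. For $\operatorname{Re}s>0$, integrating first in $t$ gives

$$s\int_0^\infty t^{s/2-1}f_t^\pm(\lambda)\,dt=s\,\gamma(s)\int_\lambda^{\pm\infty}(\pm w)^{-s-1}dw=\pm\gamma(s)(\pm\lambda)^{-s}.$$

For $\operatorname{Re}s>p$, the bound above lets us sum over $\lambda$:

$$\gamma(s)Z(s)=\frac s2\int_0^\infty t^{s/2-1}\phi\,dt=L+\frac s2\int_0^1t^{s/2-1}(\phi-L)\,dt+\frac s2\int_1^\infty t^{s/2-1}\phi\,dt .$$

The right side is holomorphic for $\operatorname{Re}s>-1$ and equals $L$ at $s=0$. Finally, $1/\gamma$ is entire and $\gamma(0)=1$. ∎

**End of the proof.** Lemmas 1 and 2 give

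$$\xi_t(D_1)-\xi_t(D_0)=\operatorname{sf}+\int_M\widehat A\,\operatorname{ch}(E)\,CS+O(t).$$

Lemma 3 now gives (1). ∎

## 5. Real and imaginary parts

The remaining formulas for $\bar\eta$ in [MZ1, MZ2] are special cases of (1).

Let $\nabla$ be any connection on $F$, with Dirac operator $D$. Let $\nabla^*$ be its adjoint for a Hermitian metric. Following Ma and Zhang, put

$$\omega=\nabla^*-\nabla,\qquad \nabla^{(r)}=\nabla+\tfrac{1+ir}2\,\omega\quad(r\in\mathbb C).$$

Apply (1) to the path $\nabla^{(ur)}$. The integral is a polynomial in $r$, so

$$\bar\eta(D^{(r)})=\bar\eta(D^{(0)})+\operatorname{sf}+\sum_k\alpha_kr^k .$$

For real $r$ the path is unitary and $CS$ is a real form. Hence the $\alpha_k$ are real. So is $\bar\eta(D^{(0)})$, since $D^{(0)}$ is self-adjoint. As $\nabla^{(i)}=\nabla$, we obtain

$$\operatorname{Re}\bar\eta(D)=\bar\eta(D^{(0)})+\operatorname{sf}+\sum_k(-1)^k\alpha_{2k},\qquad \operatorname{Im}\bar\eta(D)=\sum_k(-1)^k\alpha_{2k+1}.$$

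Suppose now that $\nabla$ is flat, so that $\nabla^*=\nabla^{(-i)}$ is flat too. The curvature of $\nabla^{(r)}$ is quadratic in $r$, has leading coefficient $-\omega^2/4$, and vanishes at $r=\pm i$. It therefore equals $-(1+r^2)\omega^2/4$. With $c_{2j+1}(F)=(2\pi i)^{-j}2^{-2j-1}\operatorname{tr}\omega^{2j+1}$, this gives

$$CS=-\frac r{2\pi}\sum_j\frac{c_{2j+1}(F)}{j!}\int_0^1(1+u^2r^2)^j\,du .$$

This is odd in $r$, and $\int_0^1(1-u^2)^jdu=4^j(j!)^2/(2j+1)!$. Hence

$$\operatorname{Re}\bar\eta(D)=\bar\eta(D^{(0)})+\operatorname{sf},\qquad \operatorname{Im}\bar\eta(D)=-\frac1{2\pi}\int_M\widehat A\,\operatorname{ch}(E)\sum_j\frac{4^jj!}{(2j+1)!}\,c_{2j+1}(F).$$

Finally, along a path of flat connections, $CS=-\frac1{2\pi i}\operatorname{tr}(\nabla_1-\nabla_0)$, while $c_1(F)$ changes by $-\operatorname{Re}\operatorname{tr}(\nabla_1-\nabla_0)$. By (1),

$$\operatorname{Im}\bar\eta(D)+\frac1{2\pi}\int_M\widehat A\,\operatorname{ch}(E)\,c_1(F)$$

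is constant along the path.

These are the facts about $\bar\eta$ that [MZ2, §3] combines with results of Braverman–Kappeler and Farber–Turaev on torsion. We do not revisit those applications.

## Appendix. Existence of $\bar\eta(D)$

The regularity of $\bar\eta(D,s)$ at $0$ is classical [APS3, Gi]. It also follows from the degree count in Lemma 2. The argument below is a commutator version of the cancellation found by Bismut and Freed [BF].

Let $X=x\cdot\partial$ be the radial vector field. It is a gradient, so

$$Dc(X)+c(X)D=-2\nabla_X-\operatorname{div}X=-2\mathcal N-n .$$

Hence $[D,\mathcal N]=-\frac12[D^2,c(X)]$. By (B), this equals $D+T$, where

$$T=\sum_kc(\nabla_{e_k}X-e_k)\nabla_{e_k}-\tfrac12c(\Delta X)-\tfrac12\big[c(\Omega^W),c(X)\big].$$

We have $\nabla_{e_k}X-e_k=O(|x|^2)$ and $\Delta X=O(|x|)$. The last commutator is $O(|x|)$ and linear in the $c_k$. So $\deg T\le0$.

Applying $D$ to (2) gives

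$$(j+1+\mathcal N)D\Theta_j=-D^2(D\Theta_{j-1})-T\Theta_j .$$

By induction, $\deg D\Theta_j\le2j$. Since $D\Theta_j$ is odd in the $c_k$, its trace at $x=0$ vanishes for $j\le m$. Also $dq_t=0$ at $x=0$. So (C) yields $\operatorname{Tr}(De^{-tD^2})=O(\sqrt t)$.

For a unitary connection, the spectral theorem now gives

$$\partial_t\xi_t(D)=-\frac{\operatorname{Tr}(De^{-tD^2})}{2\sqrt{\pi t}}=O(1).$$

Thus $\xi_t(D)=L+O(t)$ for some $L$. Lemmas 1 and 2 extend this conclusion to every connection. By Lemma 3, $\bar\eta(D,s)$ is holomorphic for $\operatorname{Re}s>-1$, and $\bar\eta(D)=\lim_{t\to0}\xi_t(D)$.
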